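\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Cantor sets of transmission eigenvalues\\ for smooth contrasts of one sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transmission eigenvalues are known to be discrete when the contrast has one sign and is bounded away from zero, or vanishes like a power of the distance to the boundary. We show that the sign alone does not imply discreteness. In every dimension $d\ge2$, for a generic smooth contrast of one sign supported in a given ball, the positive transmission eigenvalues form an unbounded closed null set without isolated points. As usual for degenerate contrasts, incident fields are measured in the $L^2$-norm weighted by the contrast. The proof combines monotonicity in the contrast with explicit localized solutions of the Helmholtz equation whose zeros cannot be reproduced at nearby wave numbers.
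\end{abstract}

\section{Introduction}

Let $D$ be the open unit ball in $\R^d$, $d\ge2$, and fix a sign $\sigma\in\{1,-1\}$. We consider a medium with refractive index $1+\sigma q$, where $q\geq0$ is bounded and vanishes outside $D$. All functions are real-valued. For $k>0$ let
\[
\E_k:=\{v\in C^\infty(\R^d):\ (\Delta+k^2)v=0\}
\]
be the space of incident waves. We call $k$ a \emph{transmission eigenvalue} if there are $0\ne w\in H^2_0(D)$ and $v$ in the closure of $\E_k$ in $L^2(q\dx)$ such that
\begin{equation}\label{eq:ITP}
\big(\Delta+k^2(1+\sigma q)\big)w=-k^2\sigma qv\quad\text{in }D.
\end{equation}
Thus $v$ is a limit of incident waves whose scattered fields tend to zero outside $D$. If $q$ is bounded away from zero in $D$, then $v$ ranges over all solutions of the Helmholtz equation in $L^2(D)$, and \eqref{eq:ITP} is the familiar interior transmission problem. The weight is the classical way to allow contrasts that vanish at the boundary, cf.\ \cite{CKP89} and \cite[Ch.~8]{CK98}. We write $\mathcal T(q)\subset(0,\infty)$ for the set of transmission eigenvalues.

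We ask whether $\mathcal T(q)$ must be discrete. The answer is negative for most smooth contrasts. Let
\[
X:=\{q\in C^\infty(\R^d):\ q\ge0,\ q=0\text{ outside }D\}.
\]
With the $C^\infty$-topology, $X$ is completely metrizable. A subset is \emph{residual} if it contains a countable intersection of dense open sets. Residual sets are dense.

\begin{theorem}\label{thm:main}
For all $q$ in a residual subset of $X$, we have $q>0$ in $D$, and the following holds.
\begin{enumerate}[(a)]
\item $\mathcal T(q)$ is closed in $\R$ and unbounded, has measure zero, and has no isolated points. In particular, every neighborhood of a transmission eigenvalue contains a Cantor set of transmission eigenvalues.
\item For each $k\in\mathcal T(q)$, the solutions $(v,w)$ of \eqref{eq:ITP} form a finite-dimensional space. For each of them there are $w_n\in C_c^\infty(D)$ with $\int_Dq^{-1}|(\Delta+k^2)(w_n-w)|^2\dx\to0$.
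\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proven in section~\ref{sec:cantor}. Part (b) shows that the eigenvalues are not produced by a weak interpretation of the boundary conditions for $w$. We do not claim that $v$ lies in the unweighted space $L^2(D)$, or that it extends across $\partial D$. In particular, the theorem makes no assertion about non-scattering wave numbers.

The transmission eigenvalues are the solutions of $\nu_j(q,k)=1$, where $\nu_1\ge\nu_2\ge\dots$ are the positive eigenvalues of a compact self-adjoint operator defined in section~\ref{sec:setting}. These numbers increase with $q$. Theorem~\ref{thm:main} rests on the fact that their monotonicity in $k$ can be destroyed at any point by an arbitrarily small perturbation. Let $X_0:=X\cap C_c^\infty(D)$.

\begin{theorem}\label{thm:dip}
Let $q_0\in X_0$, $k_0>0$ and $\nu_j(q_0,k_0)>0$. For every neighborhood $\mathcal U$ of $q_0$ in $X$ and every $\delta_0\in(0,k_0)$, there are $q\in\mathcal U\cap X_0$ and $\delta\in(0,\delta_0)$ with
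\[
\nu_j(q,k_0)<\min\{\nu_j(q,k_0-\delta),\ \nu_j(q,k_0+\delta)\}.
\]
\end{theorem}

We now comment on earlier work. The interior transmission problem goes back to Kirsch \cite{Kir86} and Colton and Monk \cite{CM88}. Its eigenvalues have to be excluded in the standard justification of sampling methods in inverse scattering, so their discreteness was among the first questions studied. It was proven by Colton, Kirsch and P\"aiv\"arinta \cite{CKP89}, who allowed a mild degeneracy of the contrast, and by Rynne and Sleeman \cite{RS91}. Cakoni, Colton and Haddar \cite{CCH10} admitted cavities. Sylvester \cite{Syl12} showed that it suffices to have the contrast of one sign and bounded away from zero near the boundary. The existence of real eigenvalues is due to P\"aiv\"arinta and Sylvester \cite{PS08} and to Cakoni, Gintides and Haddar \cite{CGH10}.

A continuous refractive index has zero contrast at the boundary of the scatterer. Contrasts of one sign that behave like a power of the boundary distance were treated by Hickmann \cite{Hic12}, Serov and Sylvester \cite{SS12}, and Serov \cite{Ser13}. Vesalainen \cite{Ves13} treated power decay on unbounded domains. In these settings the real eigenvalues are again discrete, but the way in which the contrast tends to zero is prescribed. The recent survey of Cakoni and Vogelius \cite{CV26} lists the description of the spectrum without conditions on the contrast as a long-standing open problem. To our knowledge, neither a general discreteness theorem nor a counterexample was known for contrasts of one sign. Theorem~\ref{thm:main} shows that, in the weighted formulation, an assumption on the manner of vanishing is necessary even for smooth contrasts that are positive throughout $D$.

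Several of our tools are classical. Auxiliary eigenvalue curves and their monotonicity in the contrast are used in \cite{PS08,CGH10}. Testing a monotonicity relation with solutions that are large on one set and small on another is the method of localized potentials \cite{Geb08}. For the Helmholtz equation, where a finite number of eigenvalues has to be accounted for, it was developed by Harrach, Pohjola and Salo \cite{HPS19}. We need quantitative control and therefore use explicit solutions. The final category argument is of the kind used for level sets of typical continuous functions, cf.\ \cite{BG77}.

The new ingredient is a perturbation that distinguishes between nearby wave numbers. We modify the contrast so that an eigenfunction grows rapidly outside the scatterer, and add tiny bumps at finitely many zeros of its growing part. At $k_0$ these bumps are almost invisible. At $k_0\pm\delta$, no solution of similar shape is small on all of them, and this raises the eigenvalue.

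Section~\ref{sec:setting} introduces the eigenvalue curves, and section~\ref{sec:mono} collects their monotonicity and continuity properties. The localized solutions are constructed in section~\ref{sec:loc}. Sections~\ref{sec:dip} and~\ref{sec:cantor} contain the proofs of theorems~\ref{thm:dip} and~\ref{thm:main}.

\section{The transmission problem for degenerate contrasts}\label{sec:setting}

We first recall some facts on the Helmholtz equation in a ball and then rewrite \eqref{eq:ITP} as a self-adjoint eigenvalue problem. We write $B_r:=\{|x|<r\}$ and extend functions on subsets of $D$ by zero. A \emph{contrast} is a bounded function $q\ge0$ that vanishes outside $D$.

\subsection{Expansions and non-radiating sources}

For $\ell\in\N_0$ let
\[
b_\ell(t):=\sum_{n=0}^\infty\frac{(-t^2/4)^n}{n!\,(\ell+d/2)_n},
\]
where $(\cdot)_n$ is the rising factorial. These normalized Bessel functions are even and entire, and $b_\ell\to1$ locally uniformly in $\mathbb C$ as $\ell\to\infty$. Every solution of $(\Delta+k^2)v=0$ in $B_r$ has a locally uniformly convergent expansion
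\begin{equation}\label{eq:expansion}
v(x)=\sum_{\ell=0}^\infty b_\ell(k|x|)H_\ell(x),
\end{equation}
where $H_\ell$ is a homogeneous harmonic polynomial of degree $\ell$. The terms belong to $\E_k$ and are orthogonal on every sphere centered at the origin.

Let $G_k$ be the convolution with the real part of the outgoing fundamental solution, so that $-(\Delta+k^2)G_k=I$. It is bounded from $L^2(D)$ to $H^2(D)$. On $L^2(D)$ it is compact and self-adjoint, it depends real analytically on $k>0$, and $k^2\norm{G_k}\to0$ as $k\to0$.

\begin{lemma}\label{lem:source}
Let $r\le1$ and $F\in L^2(B_r)$. Then $F$ is orthogonal to $\E_k$ if and only if $F=(\Delta+k^2)w$ for some $w\in H_0^2(B_r)$. In that case $w=-G_kF$.
\end{lemma}
\begin{proof}
For $|x|>r$, the kernel of $G_k$ at $x$ is a solution in $B_{|x|}$. By \eqref{eq:expansion} it is a uniform limit on $B_r$ of elements of $\E_k$. Hence $F\perp\E_k$ implies that $G_kF\in H^2_{\rm loc}(\R^d)$ vanishes outside $B_r$. The converse follows by integration by parts.
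\end{proof}

\subsection{Eigenvalue curves}

For a contrast $q$, let $S_{q,k}$ be the closure of $\sqrt q\,\E_k$ in $L^2(D)$, let $N_{q,k}:=S_{q,k}^\perp$, and let $\Pi_{q,k}$ be the orthogonal projection onto $N_{q,k}$. We define the compact self-adjoint operators
\[
A_{q,k}:=\sigma k^2\sqrt q\,G_k\sqrt q,\qquad T_{q,k}:=\Pi_{q,k}A_{q,k}\Pi_{q,k}.
\]
Let $\nu_1(q,k)\ge\nu_2(q,k)\ge\dots$ be the positive eigenvalues of $T_{q,k}$, counted with multiplicity and followed by zeros if there are only finitely many. By the max-min principle,
\begin{equation}\label{eq:maxmin}
\nu_j(q,k)=\max\Big\{0,\ \sup_{\substack{L\subset N_{q,k}\\ \dim L=j}}\ \min_{0\neq f\in L}\frac{\langle A_{q,k}f,f\rangle}{\norm f^2}\Big\}.
\end{equation}

\begin{lemma}\label{lem:eigen}
Let $\nu>0$. Then $T_{q,k}f=\nu f$ if and only if $f=\sqrt q\,(v+w)$, where $v$ lies in the closure of $\E_k$ in $L^2(q\dx)$, $w\in H_0^2(D)$, and
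\begin{equation}\label{eq:eigen}
(\Delta+k^2)w=-\nu^{-1}\sigma k^2q\,(v+w).
\end{equation}
Here $w=\nu^{-1}\sigma k^2G_k(\sqrt qf)$, and $f=0$ if and only if $w=0$. Consequently
\[
\mathcal T(q)=\{k>0:\ \nu_j(q,k)=1\text{ for some }j\}.
\]
\end{lemma}
\begin{proof}
The equation $T_{q,k}f=\nu f$ means that $f\in N_{q,k}$ and $f-\nu^{-1}A_{q,k}f\in S_{q,k}$. Define $w$ by the stated formula. By lemma~\ref{lem:source}, the first condition says that $w$ vanishes outside $D$. The second says that $f-\sqrt qw=\sqrt qv$ with $v$ as required. Conversely, \eqref{eq:eigen} and lemma~\ref{lem:source} give $f\in N_{q,k}$ and the formula for $w$. Finally, $w=0$ implies $q(v+w)=0$ and thus $f=0$.
\end{proof}

In particular, eigenvectors for positive eigenvalues vanish wherever $q$ does.

\section{Monotonicity and continuity of the eigenvalue curves}\label{sec:mono}

\subsection{Dependence on the contrast and the wave number}

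\begin{lemma}\label{lem:mono}
Let $j\in\N$.
\begin{enumerate}[(a)]
\item $\nu_j(tq,k)=t\nu_j(q,k)$ for $t>0$, and $q\le q'$ implies $\nu_j(q,k)\le\nu_j(q',k)$.
\item If $q_n\to q$ uniformly and $k_n\to k>0$, then $\limsup\nu_j(q_n,k_n)\le\nu_j(q,k)$.
\item If $q\ge\eta>0$ in $B_r$ and $q=0$ outside $B_r$, then
\[
|\nu_j(q,k)-\nu_j(q,k')|\le C\eta^{-1/2}|k-k'|,
\]
where $C$ depends only on a bound for $\norm q_\infty$ and on a compact subset of $(0,\infty)$ containing $k$ and $k'$.
\item If $q\in X_0$ and $\nu_j(q,k)>0$, then every neighborhood of $q$ contains a $q'\in X_0$ for which $\nu_j(q',k)$ is a positive simple eigenvalue.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim is clear. Multiplication by $\sqrt{q/q'}$, taken to be zero where $q'=0$, maps $N_{q,k}$ into $N_{q',k}$. It preserves the numerator in \eqref{eq:maxmin} and does not increase the denominator.

(b) We may assume $\nu_j(q_n,k_n)\to\lambda>0$. After passing to a subsequence, the first $j$ orthonormal eigenvectors converge weakly to $f_1,\dots,f_j$. These lie in $N_{q,k}$, because $\sqrt{q_n}\,v(k_n\cdot/k)\to\sqrt qv$ in $L^2(D)$ for $v\in\E_k$. The compact operators $A_{q_n,k_n}$ converge to $A_{q,k}$ in norm. Hence $f=\sum c_if_i$ with $\sum c_i^2=1$ satisfies $\langle A_{q,k}f,f\rangle\ge\lambda$ and $\norm f\le1$. Now use \eqref{eq:maxmin}.

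(c) Let $f\in N_{q,k}\cap L^2(B_r)$ and $w:=-G_k(\sqrt qf)\in H_0^2(B_r)$. Then
\[
f':=q^{-1/2}(\Delta+k'^2)w=f+(k'^2-k^2)q^{-1/2}w
\]
belongs to $N_{q,k'}$, and $\norm{f'-f}\le C\eta^{-1/2}|k-k'|\norm f$. Also $\norm{A_{q,k}-A_{q,k'}}\le C|k-k'|$. By \eqref{eq:maxmin} and symmetry in $k,k'$, the claim follows when $\eta^{-1/2}|k-k'|$ is small. Otherwise it holds because $\nu_j$ is bounded.

(d) For $\phi\in C_c^\infty(D)$ and small $t$ let $q_t:=q/(1-t\phi)\in X_0$. Multiplication by $\sqrt{1-t\phi}$ maps $N_{q,k}$ onto $N_{q_t,k}$. It turns the quotient in \eqref{eq:maxmin} for $q_t$ into
\[
\frac{\langle A_{q,k}f,f\rangle}{\norm f^2-t\int\phi f^2\dx},\qquad f\in N_{q,k}.
\]
By first order perturbation theory \cite[Ch.~VII]{Kat76}, the eigenvalue $\nu=\nu_j(q,k)$ turns into the eigenvalues $\nu(1+t\beta_i)+o(t)$. Here the $\beta_i$ are the eigenvalues of the form $\int\phi f^2\dx$ on the eigenspace. If the eigenspace contains orthonormal $f_1,f_2$, then the $\beta_i$ cannot coincide for all $\phi$, as this would give $f_1f_2=0$ and $f_1^2=f_2^2$ a.e. So a small perturbation lowers the multiplicity, and finitely many make it one.
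\end{proof}

\subsection{A two-sided monotonicity estimate}

Adding contrast outside a ball enlarges the space of trial functions in \eqref{eq:maxmin}. The next lemma determines the resulting increase up to constants. Its upper bound is the Kato--Temple inequality \cite{Kat49}.

\begin{lemma}\label{lem:temple}
Let $T$ be a compact self-adjoint operator on a Hilbert space $Z$ with $\norm T\le C_0$, and let $T'$ be its compression to a closed subspace $Z'$. Let $\lambda_i$ and $\lambda_i'$ be their positive eigenvalues, listed as above. Let $\lambda:=\lambda_j'$ and $\gamma>0$ satisfy $\lambda_{j+1}\le\lambda-\gamma$ and, if $j>1$, $\lambda'_{j-1}\ge\lambda+\gamma$. If $T'f=\lambda f$ and $\norm f=1$, then
\[
c\,\norm{(T-\lambda)f}^2\le\lambda_j-\lambda\le\gamma^{-1}\norm{(T-\lambda)f}^2,
\]
where $c>0$ depends only on $\gamma$ and $C_0$.
\end{lemma}
\begin{proof}
The vector $z:=(T-\lambda)f$ is orthogonal to $Z'$. As $T$ has no spectrum in $(\lambda_{j+1},\lambda_j)$,
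\[
0\le\langle(T-\lambda_{j+1})f,(T-\lambda_j)f\rangle=\norm z^2-(\lambda-\lambda_{j+1})(\lambda_j-\lambda).
\]
This gives the upper bound. Next let $\xi=e+\alpha(f+tz)$, where $\alpha\in\R$ and $e$ lies in the span of the first $j-1$ eigenvectors of $T'$. For a small $t=t(\gamma,C_0)>0$,
\begin{align*}
\langle(T-\lambda)\xi,\xi\rangle&\ge\gamma\norm e^2-4C_0t|\alpha|\norm e\norm z+(2t-2C_0t^2)\alpha^2\norm z^2\\
&\ge\tfrac\gamma2\norm e^2+t\alpha^2\norm z^2\ \ge\ c\norm z^2\norm\xi^2,
\end{align*}
where we used $\norm z\le2C_0$. These $\xi$ form a space of dimension $j$, so the lower bound follows.
\end{proof}

\section{Localized solutions with frequency-selective zeros}\label{sec:loc}

In this section we construct a solution that grows exponentially in one direction and has a rigid cluster of zeros. We also record a three-spheres inequality for thin shells.

\subsection{A rigid cluster of zeros}

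Write $y=(y',y_d)\in\R^{d-1}\times\R$. For $\kappa,\rho\in[0,1]$ let
\[
g_{\kappa,\rho}(y):=(\partial_\tau^3-\rho^3)\Big[e^{\tau y_d}\int_{S^{d-2}}\cos\big(\sqrt{\tau^2+\kappa^2}\ \omega\cdot y'\big)\,\mathrm d\omega\Big]\Big|_{\tau=1},
\]
where $\mathrm d\omega$ is the uniform probability measure. Then $(\Delta+\kappa^2)g_{\kappa,\rho}=0$, and
\begin{equation}\label{eq:gbound}
|\partial^\alpha g_{\kappa,\rho}(y)|\le C_\alpha(1+|y|)^3e^{y_d}.
\end{equation}
Up to terms of order four in $y$, the bracket equals
\[
1+\tau y_d+\frac{\tau^2y_d^2}2+\frac{\tau^3y_d^3}6-\frac{(\tau^2+\kappa^2)(1+\tau y_d)}{2(d-1)}|y'|^2.
\]
Hence, as $\rho\to0$,
\begin{equation}\label{eq:blowup}
\rho^{-3}g_{\kappa,\rho}(\rho y)\to P(y)-1,\qquad P(y):=y_d^3-\frac{3}{d-1}\,y_d|y'|^2,
\end{equation}
locally uniformly in $y$ and uniformly in $\kappa$. The polynomial $P$ is harmonic.

\begin{theorem}\label{thm:rigid}
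There are $n\in\N$ and $c_0>0$, depending only on $d$, such that for all $\kappa\in[0,1]$ and $\rho\in(0,c_0]$ the function $g_{\kappa,\rho}$ has zeros $y^1,\dots,y^n\in B_{2\rho}$ with the following property. If $\kappa'\in[0,1]$ and
\[
|\kappa^2-\kappa'^2|\ge\rho^{1/2},\qquad(\Delta+\kappa'^2)z=0\text{ in }B_1,\qquad\sup_{B_1}|z-g_{\kappa,\rho}|\le c_0,
\]
then $\max_i|z(y^i)|\ge\rho^6$.
\end{theorem}

We reduce theorem~\ref{thm:rigid} to a statement on polynomials.

\begin{lemma}\label{lem:poly}
There are $a^1,\dots,a^n\in B_2$ with $P(a^i)=1$ such that the following holds. Let $Q$ be a polynomial of degree at most five with $Q(a^i)=0$ for all $i$ and $\Delta Q=\xi(P-1)$ for some $\xi\in\R$. Then $\xi=0$, and $Q$ is a constant multiple of $P-1$.
\end{lemma}
\begin{proof}
As a polynomial in $y_d$, $P-1$ is a monic cubic with constant term $-1$. A root in the field $\R(y')$ would be a polynomial dividing $1$, and no constant is a root. So $P-1$ is irreducible over $\R(y')$. Near the unit vector $e_d$, the set $\{P=1\}$ is the graph of an analytic function of $y'$, whose minimal polynomial is therefore $P-1$. Division with remainder shows that every polynomial vanishing on this piece of graph is divisible by $P-1$. The polynomials of degree at most five form a finite-dimensional space, so for them it suffices to require vanishing at finitely many points $a^i$ of the piece.

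Thus $Q=(P-1)Q_1$ with $\deg Q_1\le2$, and
\[
2\nabla P\cdot\nabla Q_1=(\xi-\Delta Q_1)(P-1).
\]
Evaluating at $y=0$ gives $\xi=\Delta Q_1$, so $\nabla P\cdot\nabla Q_1=0$. Write $t=y_d$, $c=1/(d-1)$ and
\[
\nabla Q_1=(b'+\Sigma y'+te,\ b_d+e\cdot y'+\alpha t)
\]
with a symmetric matrix $\Sigma$. The terms of degree two and three in $\nabla P\cdot\nabla Q_1=0$ yield
\begin{align*}
-2ct\,b'\cdot y'+b_d(t^2-c|y'|^2)&=0,\\
-2ct\,y'\cdot\Sigma y'-2ct^2e\cdot y'+(t^2-c|y'|^2)(e\cdot y'+\alpha t)&=0.
\end{align*}
The first identity gives $b'=0$ and $b_d=0$. In the second, $t=0$ gives $e=0$, and $y'=0$ gives $\alpha=0$. Then also $\Sigma=0$. Hence $Q_1$ is constant and $\xi=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:rigid}]
Write $g=g_{\kappa,\rho}$ and $\tilde g(y)=\rho^{-3}g(\rho y)$. Since $P(ta^i)-1=t^3-1$ changes sign at $t=1$, \eqref{eq:blowup} yields zeros $y^i$ of $g$ with $y^i/\rho\to a^i$ as $\rho\to0$, uniformly in $\kappa$.

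If no $c_0$ works, there is a sequence of admissible $(\kappa,\kappa',\rho,z)$ with
\[
\rho\to0,\qquad \sup_{B_1}|z-g|\to0,\qquad \max_i|z(y^i)|<\rho^6.
\]
By interior estimates all derivatives of $z$ are bounded on $B_{1/2}$, and by interpolation those of $z-g$ tend to zero. As $\partial_d^3g(0)=6-\rho^3$, there are numbers $\alpha\to1$ with $\partial_d^3(z-\alpha g)(0)=0$. The function $U(y):=\rho^{-3}(z-\alpha g)(\rho y)$ satisfies $|U(y^i/\rho)|<\rho^3$ and
\[
(\Delta+\rho^2\kappa'^2)U=\xi\tilde g,\qquad\xi:=\alpha\rho^2(\kappa^2-\kappa'^2).
\]
Let $Q$ be its Taylor polynomial of degree five at the origin. Then $U-Q=O(\rho^3)$ in $C^2(B_2)$.

Divide by $\norm Q_{C^2(B_2)}+|\xi|$, which is eventually at least $\rho^{5/2}/2$. Along a subsequence we obtain a limit $(Q_\infty,\xi_\infty)\ne(0,0)$ with
\[
\Delta Q_\infty=\xi_\infty(P-1),\qquad Q_\infty(a^i)=0,\qquad\partial_d^3Q_\infty(0)=0.
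\]
By lemma~\ref{lem:poly}, $\xi_\infty=0$ and $Q_\infty$ is a multiple of $P-1$. The last condition forces $Q_\infty=0$, a contradiction.
\end{proof}

\subsection{A three-spheres inequality}

Given $k_0>0$, all but countably many $r\in(0,1)$ satisfy
\begin{equation}\label{eq:nonres}
b_\ell(k_0r)\ne0\quad\text{for all }\ell\in\N_0.
\end{equation}
Since $b_\ell\to1$, we then have $c\le|b_\ell(t)|\le C$ for all $\ell$ and all $t$ near $k_0r$.

\begin{lemma}\label{lem:three}
Assume \eqref{eq:nonres}. Let $h>0$ be small, $0\le s\le h^{1/2}$, $|k-k_0|\le h$, $|x_1|=r+s$, and
\begin{equation}\label{eq:R}
R:=\frac{(r+s+2h)^2}{r-h},\qquad\text{so that}\quad r+2s+5h\le R\le r+2s+Ch.
\end{equation}
Every solution of $(\Delta+k^2)z=0$ near $\overline{B_{R+h}}$ satisfies
\[
\sup_{|x-x_1|\le h}|z(x)|^2\le Ch^{-d}\,\norm z_{L^2(B_r)}\norm z_{L^2(B_{R+h}\setminus B_R)}.
\]
\end{lemma}
\begin{proof}
Expand $z$ as in \eqref{eq:expansion} and set $\Phi(t):=\sum_\ell t^{2\ell}\norm{H_\ell}^2_{L^2(S^{d-1})}$. For $t$ near $r$, this is comparable to the integral of $z^2$ over $\partial B_t$. As $\Phi$ is increasing,
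\[
h\Phi(r-h)\le C\norm z^2_{L^2(B_r)},\qquad h\Phi(R)\le C\norm z^2_{L^2(B_{R+h}\setminus B_R)}.
\]
The Cauchy--Schwarz inequality gives $\Phi(r+s+2h)^2\le\Phi(r-h)\Phi(R)$. By interior estimates,
\[
\sup_{|x-x_1|\le h}|z|^2\le Ch^{-d}\int_{|x-x_1|<2h}z^2\dx\le Ch^{1-d}\,\Phi(r+s+2h).\qedhere
\]
\end{proof}

\section{Non-monotonicity in the wave number}\label{sec:dip}

We now prove theorem~\ref{thm:dip}. By lemma~\ref{lem:mono}(d), we may assume that $\nu_j(q_0,k_0)$ is simple. Fix $m\in\N$ such that $\mathcal U$ contains all $q\in X$ that are close enough to $q_0$ in $C^m$. Fix $r_0<r<1$ such that $\supp q_0\subset B_{r_0}$ and \eqref{eq:nonres} holds, and write $B:=B_r$.

The construction depends on a single small parameter $h>0$. With $a:=2d+15$ and $M:=(a+5)m+1$, we set
\begin{equation}\label{eq:param}
\eta:=h^M,\quad\delta:=h^{2M+a+5},\quad\rho:=(h^3\delta)^2,\quad\Gamma:=\rho^{-8(d+m)},\quad s:=h\log\Gamma.
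\end{equation}
Note that $s$ is a fixed multiple of $h\log(1/h)$. Constants may depend on all the fixed data but not on $h$, and all statements are meant for sufficiently small $h$.

\subsection{The eigenfunction for a weak background}

Let $q_1:=q_0+\eta\one_B$ and $\nu:=\nu_j(q_1,k_0)$. By lemma~\ref{lem:mono}(a) and (b), $\nu\to\nu_j(q_0,k_0)$ as $h\to0$. By lemmas~\ref{lem:source} and~\ref{lem:eigen}, a corresponding unit eigenvector has the form $\sqrt{q_1}\,u$ with $u=v+w$, where $v\in L^2(B)$, $w\in H_0^2(B)$, and
\begin{equation}\label{eq:vw}
(\Delta+k_0^2)v=0,\qquad(\Delta+k_0^2)w=-\nu^{-1}\sigma k_0^2q_1u\quad\text{in }B,\qquad\norm w_{H^2(B)}\le C.
\end{equation}

\begin{lemma}\label{lem:v}
\begin{enumerate}[(a)]
\item $v$ extends as a solution to a ball of fixed radius larger than $r$. With $\mu:=\max_{\partial B}|v|$,
\[
c\le\mu\le C\eta^{-1},\qquad\norm v_{C^n(B_{r+2h^{1/4}})}\le C_n\,\mu h^{-1/8}\quad\text{for all }n\in\N_0.
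\]
\item On a fixed neighborhood of $\partial B$ there is a smooth function $\tilde w$ that agrees with $w$ inside $B$ and is bounded in every $C^n$, uniformly in $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau:=\sigma k_0^2/\nu$ and $k_1^2:=k_0^2+\tau\eta$. Then \eqref{eq:vw} gives
\begin{equation}\label{eq:k1}
(\Delta+k_1^2)w=-\tau(\eta v+q_0u)\quad\text{in }B,
\end{equation}
and $\norm{q_0u}_{L^2}\le C$. Expand $v$ as in \eqref{eq:expansion} and test \eqref{eq:k1} with $b_\ell(k_1|x|)H_\ell(x)\in\E_{k_1}$. We obtain
\[
\eta\int_Bb_\ell(k_0|x|)b_\ell(k_1|x|)H_\ell^2\dx=-\int_{B_{r_0}}q_0u\,b_\ell(k_1|x|)H_\ell\dx.
\]
Since $b_\ell\to1$ and $k_1\to k_0$, the left hand side is at least $c\eta\norm{H_\ell}^2_{L^2(B)}$, uniformly in $\ell$. The right hand side is at most $C(r_0/r)^\ell\norm{H_\ell}_{L^2(B)}$. Hence
\begin{equation}\label{eq:coeff}
\norm{H_\ell}_{L^2(B)}\le C\eta^{-1}(r_0/r)^\ell.
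\end{equation}
We use the standard bound
\begin{equation}\label{eq:bern}
\norm{H_\ell}_{C^n(B_t)}\le C_n(1+\ell)^{2n+d}(t/r)^\ell\norm{H_\ell}_{L^2(B)},\qquad r\le t\le1.
\end{equation}
Together with \eqref{eq:coeff}, it shows that $v$ extends to a fixed larger ball, on which $\eta v$ is bounded in every $C^n$. In particular $\mu\le C/\eta$.

By \eqref{eq:nonres}, both $\norm{H_\ell}_{L^2(B)}$ and $\norm v_{L^2(B)}$ are at most $C\mu$. Suppose that $\mu\to0$ along a sequence $h\to0$. Then a subsequence of the functions $w$ converges weakly in $H_0^2(B)$ to some $w_0$ with
\[
\norm{\sqrt{q_0}\,w_0}_{L^2}=1,\qquad(\Delta+k_0^2+\tau_0q_0)w_0=0\quad\text{in }\R^d,
\]
where $\tau_0=\lim\tau$. As $w_0$ has compact support, this contradicts unique continuation. So $\mu\ge c$.

Now sum \eqref{eq:bern} with $t=r+2h^{1/4}$. Use $\norm{H_\ell}_{L^2(B)}\le C\mu$ for $\ell\le C_1\log(1/h)$ and \eqref{eq:coeff} for larger $\ell$. If $C_1$ is large, the second part is bounded. The first is at most $C_n\mu$ times a power of $\log(1/h)$. This proves (a).

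In $B\setminus\overline{B_{r_0}}$, the right hand side of \eqref{eq:k1} is bounded in every $C^n$, and $w=0$ on $\partial B$. Elliptic boundary regularity and Seeley's extension operator \cite{See64} give (b).
\end{proof}

\subsection{The perturbed contrast}

Rotate the coordinates so that $|v(x_0)|=\mu$ at $x_0:=re_d$. Let
\[
x_1:=(r+s)e_d,\qquad\beta:=h\mu,\qquad\Lambda:=\beta h^3\Gamma,\qquad\Theta:=\eta\beta^2h^a,
\]
and define
\[
W(x):=\Lambda\,g_{hk_0,\rho}\Big(\frac{x-x_1}h\Big),\qquad V:=v+W.
\]
Then $W\in\E_{k_0}$, and $V$ is a solution with wave number $k_0$ in $B_{r+2h^{1/4}}$. By \eqref{eq:gbound},
\begin{equation}\label{eq:W}
|\partial^\alpha W(x)|\le C_\alpha\,\beta h^{-|\alpha|}e^{(x_d-r)/h},\qquad x\in D.
\end{equation}
Lemma~\ref{lem:v} and \eqref{eq:param} also give
\begin{equation}\label{eq:vsmall}
|v|+|\nabla v|\le C\beta h^{-2}\le C\Lambda\rho^7\quad\text{in }B_{r+2h^{1/4}}.
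\end{equation}

Fix a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. Let $\psi(x):=\vartheta(h^{-1/4}|x-x_0|)$ and $\tilde u:=v+\tilde w$. Since $\tilde w(x_0)=0$, lemma~\ref{lem:v} shows that $|\tilde u|\ge\mu/2$ on $\supp\psi$. So $\psi W/\tilde u$, extended by zero, is smooth. It is $O(h)$ in $B_{r+h}$.

Let $R$ be as in \eqref{eq:R}, and let $y^1,\dots,y^n$ be the zeros of $g_{hk_0,\rho}$ from theorem~\ref{thm:rigid}. We define $q:=q_0+p_1+p_2+p_3$ with
\begin{align*}
p_1(x)&:=\eta\,\vartheta\Big(\frac{|x|-r}{h^{a+5}}\Big)\Big(1+\frac{\psi W}{\tilde u}\Big)^{-1},\\
p_2(x)&:=\eta h^{a+1}\Gamma^{-4}\,\vartheta\Big(\frac{\big||x|-R\big|}{2h}\Big),\\
p_3(x)&:=\frac{h\Theta}{\Lambda^2\rho^{14}}\sum_{i=1}^n(h\rho^7)^{-d}\,\vartheta\Big(\frac{|x-x_1-hy^i|}{h\rho^7}\Big),
\end{align*}
where $p_1:=0$ outside $B_{r+h}$. The first term adds $W$ to the eigenfunction. The second is a weak shell that limits the growth of other solutions. The third consists of bumps at zeros of $W$.

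These functions are smooth and non-negative, and $p_2=p_3=0$ in $B$. By lemma~\ref{lem:v}, \eqref{eq:W} and \eqref{eq:param},
\[
\norm{p_1}_{C^m}+\norm{p_2}_{C^m}\le C\eta h^{-(a+5)m}=Ch,\qquad\norm{p_3}_{C^m}\le C\Gamma^{-2}\rho^{-14-8(d+m)}\le C\rho.
\]
Hence $q\in\mathcal U\cap X_0$. As $q_0=0$ on $\supp\psi$, we also have
\begin{equation}\label{eq:same}
q\,(u+\psi W)=q_1u\quad\text{and}\quad q=(1+O(h))\,q_1\qquad\text{in }B.
\end{equation}

The eigenvalue will be governed by
\[
E(k):=\dist\big(\one_B\sqrt q\,V,\ S_{q,k}\big)^2=\inf_{z\in\E_k}\Big(\int_Bq\,|z-V|^2\dx+\int_{D\setminus B}q\,z^2\dx\Big).
\]
For $|k-k_0|\le\delta$, the function $V_k(x):=V(kx/k_0)$ is a solution with wave number $k$ in $B_{r+h^{1/4}}$. By \eqref{eq:W} and \eqref{eq:vsmall},
\begin{equation}\label{eq:Vk}
|V_k-V|\le C\delta\beta h^{-2}\quad\text{in }B,\qquad|V_k|\le C\beta\Gamma^2\quad\text{in }B_{R+2h}.
\end{equation}

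\begin{lemma}\label{lem:E}
We have $E(k_0)\le Ch\Theta$ and $E(k_0\pm\delta)\ge\Theta$.
\end{lemma}
\begin{proof}
On $\supp q$, the function $V$ is a uniform limit of elements of $\E_{k_0}$. Hence $E(k_0)\le\int_{D\setminus B}qV^2\dx$. On the supports of $p_1$, $p_2$ and $p_3$, $|V|$ is bounded by
\[
C\beta h^{-2},\qquad C\beta\Gamma^2,\qquad C\Lambda\rho^7,
\]
respectively. The last bound uses $W(x_1+hy^i)=0$, \eqref{eq:gbound} and \eqref{eq:vsmall}. The part of $\supp p_1$ outside $B$ has volume $O(h^{a+5})$. So each of the three terms contributes at most $Ch\Theta$.

Now let $k=k_0\pm\delta$, and suppose that some $z\in\E_k$ gives a value less than $\Theta$ in the definition of $E(k)$. Since $q\ge\eta/2$ in $B$ and $q\geq\eta h^{a+1}\Gamma^{-4}$ in $B_{R+h}\setminus B_R$, \eqref{eq:Vk} yields
\[
\norm{z-V_k}_{L^2(B)}\le C\beta h^{a/2},\qquad\norm{z-V_k}_{L^2(B_{R+h}\setminus B_R)}\le C\beta\Gamma^2h^{-1/2}.
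\]
By lemma~\ref{lem:three} and the choice of $a$,
\[
\sup_{|x-x_1|\le h}|z-V_k|^2\le C\beta^2\Gamma^2h^7=Ch\Lambda^2.
\]
On the same ball, $|V_k-W|\le C\Lambda(\delta/h+\rho^7)$ by \eqref{eq:gbound} and \eqref{eq:vsmall}. So $\tilde z(y):=\Lambda^{-1}z(x_1+hy)$ satisfies
\[
(\Delta+h^2k^2)\tilde z=0,\qquad\sup_{B_1}|\tilde z-g_{hk_0,\rho}|\le Ch^{1/2}.
\]
Moreover $h^2|k^2-k_0^2|\ge h^3\delta=\rho^{1/2}$. Theorem~\ref{thm:rigid} gives $|\tilde z(y^i)|\ge\rho^6$ for some $i$. As $\nabla\tilde z$ is bounded in $B_{1/2}$, it follows that $|z|\ge\Lambda\rho^6/2$ on the support of the $i$-th bump. Therefore
\[
\int p_3z^2\dx\ge c\,h\rho^{-2}\Theta>\Theta,
\]
which contradicts the choice of $z$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:dip}}

Let $|k-k_0|\le\delta$. We apply lemma~\ref{lem:temple} to $T:=T_{q,k}$ on $Z:=N_{q,k}$, with the subspace $Z':=N_{q,k}\cap L^2(B)$. The positive eigenvalues of the compression $T'$ are the numbers $\nu_i(q\one_B,k)$.

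We first check the gap condition. By \eqref{eq:same} and lemma~\ref{lem:mono}(a) and (c),
\[
\nu_i(q,k)\ge\nu_i(q\one_B,k)\ge(1-Ch)\big(\nu_i(q_0,k_0)-C\eta^{-1/2}\delta\big).
\]
With lemma~\ref{lem:mono}(b), it follows that both $\nu_i(q,k)$ and $\nu_i(q\one_B,k)$ converge to $\nu_i(q_0,k_0)$ as $h\to0$, for each $i$. Since $\nu_j(q_0,k_0)$ is simple, lemma~\ref{lem:temple} applies with $\gamma$ and $C_0$ independent of $h$.

Next we construct an approximate eigenvector of $T'$. By lemma~\ref{lem:source}, the function
\[
f_k:=-\sigma\nu k^{-2}q^{-1/2}(\Delta+k^2)w\quad\text{in }B,\qquad f_k:=0\quad\text{outside }B,
\]
belongs to $Z'$, and $A_{q,k}f_k=\nu\sqrt q\,w$. By \eqref{eq:vw} and \eqref{eq:same},
\[
f_{k_0}=\one_B\sqrt q\,(u+\psi W),\qquad\norm{f_{k_0}}=1+O(h),\qquad\norm{f_k-f_{k_0}}\le C\eta^{-1/2}\delta.
\]
At points of $B$ where $\psi\ne1$ we have $r-x_d\ge h^{1/2}/8$. By \eqref{eq:W} and $\beta\le C/\eta$, the function $(1-\psi)W$ is thus smaller in $B$ than any power of $h$. Set
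\[
\varepsilon:=\delta h^{-M-1}=h^{M+a+4},\qquad\text{so that}\quad\varepsilon\le Ch^2\Theta
\]
because $\mu\geq c$. Using \eqref{eq:Vk} and $\mu\le C/\eta$, we obtain in $L^2(D)$
\[
\nu f_k-A_{q,k}f_k=\nu\one_B\sqrt q\,V+O(\varepsilon)=\nu\one_B\sqrt q\,V_k+O(\varepsilon).
\]
The function $\one_B\sqrt q\,V_k$ is orthogonal to $Z'$. Projecting onto $Z'$ and onto $Z$ gives
\[
\norm{(T'-\nu)f_k}\le C\varepsilon,\qquad\norm{(T-\nu)f_k}=\nu E(k)^{1/2}+O(\varepsilon).
\]
The first estimate and the spectral gap show that $\lambda:=\nu_j(q\one_B,k)$ equals $\nu+O(\varepsilon)$, and that $f_k/\norm{f_k}$ is within $O(\varepsilon)$ of a unit eigenvector of $T'$ for $\lambda$. Lemma~\ref{lem:temple} now yields
\[
cE(k)-C\varepsilon\le\nu_j(q,k)-\nu\le CE(k)+C\varepsilon.
\]
By lemma~\ref{lem:E},
\[
\nu_j(q,k_0)\le\nu+Ch\Theta,\qquad\nu_j(q,k_0\pm\delta)\ge\nu+(c-Ch^2)\Theta.
\]
For small $h$ this proves the theorem.\hfill$\Box$

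\section{Cantor sets of transmission eigenvalues}\label{sec:cantor}

We deduce theorem~\ref{thm:main} from Baire's theorem. So far the eigenvalue curves are only known to be upper semicontinuous, so we first show that they are generically continuous.

\subsection{Generic continuity}

For $q\in X$ let $N^0_{q,k}\subset N_{q,k}$ be the closure of
\[
\{q^{-1/2}(\Delta+k^2)w:\ w\in C_c^\infty(\{q>0\})\}.
\]
Define $\nu_j^0(q,k)\le\nu_j(q,k)$ by \eqref{eq:maxmin} with $N^0_{q,k}$ in place of $N_{q,k}$. In terms of $w$, the quotient in \eqref{eq:maxmin} is
\begin{equation}\label{eq:quot}
\frac{-\sigma k^2\int w\,(\Delta+k^2)w\dx}{\int q^{-1}|(\Delta+k^2)w|^2\dx}.
\end{equation}
A finite-dimensional space of test functions stays admissible under small changes of $q$. Hence $\nu_j^0$ is lower semicontinuous on $X\times(0,\infty)$. Let
\[
Y:=\{q\in X:\ \nu_j^0(q,k)=\nu_j(q,k)\text{ for all }j\in\N,\ k>0\}.
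\]
This set is invariant under multiplication by positive numbers. By lemma~\ref{lem:mono}(b), each function $\nu_j$ on $X\times(0,\infty)$ is continuous at all points of $Y\times(0,\infty)$.

We call $q$ \emph{tame} if $q=q_0+\theta$, where $q_0,\theta\in X_0$, $\theta$ is radial, and $\{\theta>0\}$ is a ball containing $\supp q_0$. Elements of $X$ vanish to infinite order at $\partial D$. So $X_0$ is dense in $X$, and therefore the tame contrasts are dense as well.

\begin{lemma}\label{lem:Y}
$Y$ contains all tame contrasts and is a dense $G_\delta$-subset of $X$. For $q\in Y$, all eigenvectors of $T_{q,k}$ with positive eigenvalues lie in $N^0_{q,k}$.
\end{lemma}
\begin{proof}
Let $q=q_0+\theta$ be tame with $\{\theta>0\}=B_r$, so that $\theta\le q\le C\theta$. Let $f\in N_{q,k}\cap L^2(B_r)$ be orthogonal to $N^0_{q,k}$. Then $v:=f/\sqrt q$ solves the Helmholtz equation in $B_r$ and lies in $L^2(\theta\dx)$. As $\theta$ is radial, the expansion \eqref{eq:expansion} converges in this space. Thus $f\in S_{q,k}$, and so $f=0$. Hence $N^0_{q,k}=N_{q,k}\cap L^2(B_r)$, which gives $q\in Y$.

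The difference $\nu_j-\nu_j^0$ is upper semicontinuous. So the set of $q$ for which it is less than $1/n$ for all $k\in[1/n,n]$ is open, and $Y$ is the intersection of these sets over $j$ and $n$.

Finally let $q\in Y$, and let $f_1,f_2,\dots$ be orthonormal eigenvectors for the positive eigenvalues of the compression of $T_{q,k}$ to $N^0_{q,k}$. Since the eigenvalues agree, induction shows that $f_i$ maximizes the Rayleigh quotient of $T_{q,k}$ on the orthogonal complement of $f_1,\dots,f_{i-1}$. So it is an eigenvector of $T_{q,k}$, and the $f_i$ span all eigenspaces for positive eigenvalues.
\end{proof}

\begin{lemma}\label{lem:closed}
If $0\ne q\in Y$, then $\mathcal T(q)$ is closed in $\R$ and unbounded.
\end{lemma}
\begin{proof}
For small $k$ we have $\nu_1(q,k)\le\norm{A_{q,k}}<1$. Moreover $\nu_j(q,k)$ is at most the $j$-th singular value of $A_{q,k}$, which tends to zero locally uniformly in $k$. So only finitely many of the continuous curves $\nu_j(q,\cdot)$ reach $1$ on a bounded interval, and $\mathcal T(q)$ is closed.

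Choose $b\in(0,1)$ and a ball on which $q\ge2b$. Let $\phi$ range over a $j$-dimensional space of test functions on this ball, and let
\[
w(x):=\phi(x)\cos\big(k\sqrt{1+\sigma b}\,x_d\big).
\]
As $k\to\infty$, we have $-(\Delta+k^2)w=\sigma bk^2w+O(k\norm w)$ in $L^2$. Hence the quotient \eqref{eq:quot} is at least $2-o(1)$. So every curve $\nu_j(q,\cdot)$ takes the value $1$, and $\mathcal T(q)$ is unbounded.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

Let $j,n\in\N$, and let $I$ be an open interval with positive rational endpoints. We define two families of subsets of $Y$.

Let $O_{j,I}$ consist of those $q\in Y$ for which either $\nu_j(q,\cdot)\ne1$ on $\overline I$, or there are $k_-<k_0<k_+$ in $I$ with
\[
\nu_j(q,k_0)<1<\min\{\nu_j(q,k_-),\nu_j(q,k_+)\}.
\]
This set is open in $Y$. To see that it is dense, let $q\in Y$ and $\nu_j(q,k)=1$ for some $k\in\overline I$. By continuity, $\nu_j$ is close to $1$ on a neighborhood of $(q,k)$ in $X\times(0,\infty)$. Apply theorem~\ref{thm:dip} at a point of $X_0\times I$ in this neighborhood. This gives $q'\in X_0$ arbitrarily close to $q$, and $k_-<k_0<k_+$ in $I$ arbitrarily close to $k$, with $\nu_j(q',k_0)<\nu_j(q',k_\pm)$.

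Choose $\theta$ such that $q'+t\theta$ is tame for $t>0$. By lemma~\ref{lem:mono}(a) and (b), the two strict inequalities persist for small $t$. Multiplying $q'+t\theta$ by a suitable number close to $1$ yields an element of $O_{j,I}$ close to $q$.

Let $O'_{j,n}$ consist of those $q\in Y$ for which the compact set $\{k\in[1/n,n]:\ \nu_j(q,k)=1\}$ has measure less than $1/n$. Any open neighborhood of this compact set also contains the corresponding set for all nearby contrasts, so $O'_{j,n}$ is open in $Y$. It is dense because $\nu_j(tq,k)=t\nu_j(q,k)$, and at most countably many level sets of $\nu_j(q,\cdot)$ have positive measure.

By lemma~\ref{lem:Y}, the intersection of all the sets $O_{j,I}$ and $O'_{j,n}$ is residual in $X$. The set of $q$ that are positive in $D$ is residual too. Let $q$ belong to both. Then $\mathcal T(q)$ has measure zero, and it is closed and unbounded by lemma~\ref{lem:closed}. Let $k\in\mathcal T(q)$, say $\nu_j(q,k)=1$. For every interval $I\ni k$ as above, the second alternative in the definition of $O_{j,I}$ holds. By the intermediate value theorem, $I$ contains at least two transmission eigenvalues. So $k$ is not isolated, which proves (a).

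Part (b) follows from the compactness of $T_{q,k}$ together with lemmas~\ref{lem:eigen} and~\ref{lem:Y}.\hfill$\Box$

\subsection{Remarks}

Vanishing to infinite order does not by itself destroy discreteness. Let $q=q_0+\theta$ be tame. On the harmonic functions in $L^2(\theta\dx)$, the map
\[
\sum_\ell H_\ell\ \mapsto\ \sqrt q\sum_\ell b_\ell(k|x|)H_\ell
\]
is bounded, bounded below and analytic in $k>0$, and its range is $S_{q,k}$. So $T_{q,k}$ is real analytic in $k$, and $\mathcal T(q)$ is discrete by the analytic Fredholm theorem, as in the classical proofs. The contrasts with discrete $\mathcal T(q)$ thus form a dense but meager subset of $X$.

By translation and scaling, every non-empty open set supports a smooth contrast of either prescribed sign, as small as we like in any $C^m$-norm, with uncountably many transmission eigenvalues. Our construction makes the incident fields very large where the contrast is very small. It therefore does not decide whether non-scattering wave numbers, or eigenvalues with $v\in L^2(D)$, can accumulate for a contrast of one sign.

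\end{document}
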